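\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Af}{{\mathbb A}_f}
\newcommand{\D}{{\mathcal D}}
\newcommand{\ee}{{\mathfrak e}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\erfc}{erfc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{\textsc{Cone Vertex Algebras, Mock Theta Functions\\ of Depth Two, and Borcherds Products}}
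\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which mock modular forms of depth two, with shadows built from unary theta series of weight $3/2$, can be trace functions. If such a form is a linear combination of trace functions of any graded modules, then it is a combination of trace functions of cone vertex algebra modules with modular forms as coefficients. This happens exactly when an explicit invariant of the shadow vanishes. Otherwise the Fourier coefficients span an infinite-dimensional space over the algebraic numbers, and no module exists. The proof identifies the coefficients with arguments of CM values of Borcherds products and computes their prime factors.
\end{abstract}

\tableofcontents

\section{Introduction}

Zwegers \cite{Zw} showed that Ramanujan's mock theta functions become modular after the addition of an Eichler integral of a unary theta series, and that they can be expressed through indefinite theta functions. Their coefficients are integers, and in umbral moonshine \cite{CDH} they are traces of finite groups on graded modules. Duncan and Harvey \cite{DH} constructed one of these modules from a vertex algebra attached to a cone in an indefinite lattice. Cheng and Sgroi \cite{CS} showed that Appell--Lerch sums are trace functions of such cone vertex algebras in signature $(1,1)$, and obtained modules at lambencies $8$, $12$ and $16$. They asked what can be obtained from cones of more general shape and signature.

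With more negative directions, indefinite theta functions become mock modular forms of higher depth in the sense of Zagier and Zwegers \cite{ABMP}, \cite{Ku}, \cite{Na}, \cite{FK}. Forms of depth two occur in the counting of sheaves on $\mathbb P^2$ \cite{Ma} and as companions of vertex algebra characters \cite{BKM}. These results lead from a cone to a mock modular form. The module problem runs in the other direction: given the modular behaviour of a function, is there a module for it, and can the module be built from cones?

In this work we answer both questions in depth two, for cones of arbitrary shape and signature. The modular behaviour of a mock theta function $h$ of depth two is recorded by its \emph{symbol} $\sigma$, a sum of tensor products of two unary theta series of weight $3/2$. Every symbol occurs. We regard $\sigma$ as a family of functions $\sigma_U$ on positive definite rational planes $U$, and form the finite sums
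\begin{equation}\label{Lambda}
\Lambda_U(x):=\sum_{\gamma\in \SO(U)}\sigma_U(\gamma x)
\end{equation}
over the rational rotations of $U$, where $x$ is an adelic vector of invertible norm. Our main result (Theorem \ref{main}) is the following dichotomy.
\begin{itemize}
\item If all $\Lambda_U$ vanish, then $h$ is a finite sum of trace functions of cone vertex algebra modules multiplied by modular forms.
\item If some $\Lambda_U$ does not vanish, then the coefficients of $h$ span an infinite-dimensional vector space over $\Qb$. In particular, $h$ is not a linear combination of graded traces of finite order automorphisms on any modules at all.
\end{itemize}
Cone vertex algebras therefore reach every function in this class that can be reached. The second case has no counterpart in depth one, and it is common: at the indices $8$, $12$ and $16$ it contains every symbol other than those of sums of products of ordinary mock theta functions (Corollary \ref{umbral}). We also decide when $h$ can be chosen with algebraic or integer coefficients. This requires one further condition, on the angles of the cones, which resembles Dehn's condition in Hilbert's third problem (Theorem \ref{dehn}).

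The reason behind the dichotomy is arithmetic. We show that, up to forms of lower depth, the coefficients of $h$ are linear combinations of numbers $\arg(\alpha)/\pi$, where $\alpha$ is the value of a Borcherds product at a CM point. The sums \eqref{Lambda} give the exponents in the prime factorization of the numbers $\alpha$ (Theorem \ref{coeff}).

In depth one, rationality of the coefficients follows from \cite{Zw} and was studied by Bruinier and Schwagenscheidt \cite{BS}. In depth two, Bringmann and Nazaroglu \cite{BN} have recently given a construction from Eisenstein series, but we know of no earlier criterion for algebraicity. The cone series that we use are generalized Appell functions \cite{Ma}, whose completions are known \cite{ABMP}, \cite{CM}. The closest precedent for our arithmetic results concerns harmonic Maass forms of weight one, whose coefficients are logarithms of absolute values of algebraic numbers by work of Duke--Li \cite{DL}, Ehlen \cite{Eh} and Viazovska \cite{Vi}. From \cite{Eh} and \cite{Vi} we take the idea of turning a weight one pairing into a CM value of a theta lift, and the factorization follows the method of Gross and Zagier \cite{GZ}. The new point is that the \emph{phase} of a Borcherds product, followed along a geodesic, computes a form of depth two.

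Section 2 sets up cone vertex algebras, symbols and the invariant \eqref{Lambda}. Section 3 constructs the cone trace functions. Section 4 computes the coefficients of a general form of depth two. Section 5 proves the main theorems, and section 6 lists what remains open. An elementary lemma on rotation sums is proved in the appendix.

\section{Background}

We write $\tau=u+iv$ and $q=e^{2\pi i\tau}$, and $\Qb\subset\CC$ is the field of algebraic numbers. A smooth function is \emph{modular of weight $k$} if it transforms with weight $k$ under some $\Gamma(4N)$, with the theta multiplier for $k\notin\ZZ$, and has at most linear exponential growth at the cusps. The holomorphic ones form a space $\mathcal M_k$, which is spanned by forms with algebraic coefficients.

For a rational vector space $V$, let $\mathcal S(V)$ be the space of $\Qb$-valued functions that are supported on a lattice and periodic under a lattice. We identify them with locally constant functions of compact support on $V\otimes\Af$, where $\Af$ denotes the finite adeles.

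\subsection{Cone Vertex Algebras}

Let $L$ be an even lattice with quadratic form $Q$ and basis $\epsilon_1,\dots,\epsilon_r$, and let $P=\sum\ZZ_{\geq0}\epsilon_i$. As in \cite{DH} and \cite{CS}, the sum of the Fock spaces with momenta in $P$ is a sub-vertex algebra $V_P$ of the lattice vertex algebra $V_L$. Each $\gamma\in L\otimes\QQ$ gives a twisted module $V_{P+\gamma}$, with trace function
\begin{equation}\label{trace}
{\rm tr}_{V_{P+\gamma}}q^{L(0)-c/24}=\frac1{\eta(\tau)^r}\sum_{\lambda\in P+\gamma}q^{Q(\lambda)}
\end{equation}
whenever the sum converges absolutely. The points of a lattice coset in a rational simplicial cone, with each wall either included or excluded, form a finite disjoint union of such sets $P+\gamma$.

A function is of \emph{cone type} if it is a finite sum $\sum m_iT_i$, where $m_i\in\mathcal M_{k_i}$ and $T_i$ is a trace function \eqref{trace}. We allow all weights, all ranks $r\geq0$ and all signatures.

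A $q$-series has \emph{finite rank} if its coefficients span a finite-dimensional vector space over $\Qb$. The graded trace or supertrace of a finite order automorphism has algebraic coefficients, and so has finite rank. Series of finite rank are closed under products and complex linear combinations. In particular, functions of cone type have finite rank.

\subsection{Mock Theta Functions of Depth Two}

Let $\mathcal U$ be the direct sum, over squarefree $t\geq1$, of the spaces of odd functions in $\mathcal S(\QQ\sqrt t)$. Its elements are functions $\varphi$ on $\RR$, and they correspond to the unary theta series $\sum\varphi(x)xq^{x^2}$ of weight $3/2$. Put
\[
E(x):={\rm erf}(2\sqrt{\pi v}\,x),\qquad \D:=-2i\,\partial/\partial\bar\tau ,
\]
so that $\D(c(v)q^n)=c'(v)q^n$. For $\varphi,\psi\in\mathcal U$ define
\begin{align*}
R_\varphi&:=\sum_x\varphi(x)(E(x)-\sgn x)q^{-x^2},\\
S_\varphi&:=\D R_\varphi=2v^{-1/2}\sum_x\varphi(x)\,x\,e^{-2\pi i\bar\tau x^2},\\
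R_{\varphi,\psi}&:=-\sum_{x,y}\varphi(x)\psi(y)q^{-x^2-y^2}\int_v^\infty(E(x)-\sgn x)\,\partial_vE(y)\,dv .
\end{align*}
Here $R_\varphi$ and $R_{\varphi,\psi}$ are the single and double Eichler integrals, and $\D R_{\varphi,\psi}=R_\varphi S_\psi$.

If $\hat f$ is modular of weight $1/2$ and $\D\hat f=S_\varphi$, then $f=\hat f-R_\varphi$ is a \emph{mock theta function} with symbol $\varphi$. Suppose now that $\hat h$ is modular of weight $1$ and that, for a finite sum,
\begin{equation}\label{depth2}
\D\hat h=\sum_i\hat f_iS_{\psi_i},\qquad \D\hat f_i=S_{\varphi_i},
\end{equation}
with each $\hat f_i$ modular of weight $1/2$. We call the holomorphic function
\[
h:=\hat h-\sum_i\left(f_iR_{\psi_i}+R_{\varphi_i,\psi_i}\right)
\]
a \emph{mock theta function of depth two} with \emph{symbol} $\sigma=\sum\varphi_i\otimes\psi_i\in\mathcal U\otimes\mathcal U$. If $\hat h=\sum c(n,v)q^n$, then $h=\sum c(n,\infty)q^n$.

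Let $\mathcal L$ be the span of $\mathcal M_1$ and of the products $mf$, with $m\in\mathcal M_{1/2}$ and $f$ a mock theta function. These are the forms of lower depth. If $h$ and $h'$ have the same symbol, then $\D(\hat h-\hat h')=\sum m_iS_{\psi_i}$ with $m_i\in\mathcal M_{1/2}$. Proposition \ref{cones} will show that every $\psi\in\mathcal U$ is the symbol of a mock theta function of cone type with algebraic coefficients. It follows that
\begin{itemize}
\item a symbol determines $h$ up to $\mathcal L$;
\item $\mathcal L$ is spanned by series of cone type with algebraic coefficients.
\end{itemize}

\subsection{Planes and Wedges}

A \emph{plane} is an oriented two-dimensional rational vector space $U$ with a positive definite rational quadratic form $|\cdot|^2$. It is a line over an imaginary quadratic field $K$, with $|kx|^2={\rm N}(k)|x|^2$. The group $\SO(U)$ consists of the elements of norm one in $K$. It is discrete and cocompact in $\mathbb T:=\SO(U\otimes\Af)$.

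Let $l\subset U$ be a line. A positively oriented orthonormal frame with first vector along $l$ identifies $U$ with $\QQ\sqrt{t_1}\times\QQ\sqrt{t_2}\subset\RR^2$. For $\phi\in\mathcal S(U)$, let $[l]\phi\in\mathcal U\otimes\mathcal U$ be the part of $\phi$ that is odd in both coordinates. A \emph{wedge symbol} is a difference
\[
[l]\phi-[l']\phi,\qquad l\neq l'.
\]
We write $\angle(l,l')\in(0,\pi)$ for the angle from $l$ to $l'$.

Choose one plane $U$ in each isometry class, together with a line $l_U$. A symbol $\sigma$ is uniquely a finite sum of components supported on the planes $\QQ\sqrt{t_1}\times\QQ\sqrt{t_2}$. Transport each component to the chosen $U$ by an orientation preserving isometry, and let $\sigma_U\in\mathcal S(U)$ be the sum of those that land on $U$. Then
\begin{equation}\label{reduce}
\sigma\equiv\sum_U[l_U]\sigma_U\quad\text{modulo sums of wedge symbols.}
\end{equation}

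Call $x\in U\otimes\Af$ \emph{invertible} if $|x|^2\in\Af^\times$. For such $x$ define $\Lambda_U(x)$ by \eqref{Lambda}. The sum is finite, since the contributing $\gamma$ have norm one and lie in a lattice of $K$. It does not depend on the isometries chosen.

\begin{lem}\label{wedge}
A symbol is a sum of wedge symbols if and only if $\Lambda_U=0$ for every $U$.
\end{lem}
\begin{proof}
For $\sigma=[l]\phi$ we have $\Lambda_U(x)=\frac12\sum_{\gamma\in{\rm O}(U)}\det(\gamma)\phi(\gamma x)$, which does not depend on $l$. So $\Lambda_U$ vanishes on wedge symbols. Conversely, if $\Lambda_U=0$, then Lemma \ref{coinv} writes $\sigma_U$ as a sum of functions $\phi\circ\gamma-\phi$ with $\gamma\in\SO(U)$. Since $[l](\phi\circ\gamma)=[\gamma l]\phi$, the claim follows from \eqref{reduce}.
\end{proof}

\section{Wedge Symbols and Cone Vertex Algebras}

In this section we realize every wedge symbol by cones of signature $(2,2)$. The series are specializations of the generalized Appell functions of \cite{Ma}, \cite{CM}. We include a proof because we need the growth at the cusps and the exact constant term.

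Let $U$ be a positive definite rational quadratic space of dimension $n\in\{1,2\}$, with $\langle b,b\rangle=|b|^2$. Let $(c_i)$ and $(d_i)$ be dual bases, and let $\phi\in\mathcal S(U)$. Choose a coset $A\subset U$ of a lattice with an orthogonal basis such that
\[
\langle d_i,a-b\rangle\neq0\qquad\text{for all }i,\ a\in A,\ b\in{\rm supp}\,\phi .
\]
Any shift whose coordinates $\langle d_i,\cdot\rangle$ have large enough denominators will do. Put
\[
\theta_A:=\sum_{a\in A}q^{|a|^2},\qquad
T:=\sum_{a\in A,\,b\in U}\phi(b)\prod_{i=1}^n\big(\sgn\langle c_i,b\rangle+\sgn\langle d_i,a-b\rangle\big)\,q^{|a|^2-|b|^2}.
\]
By the Jacobi triple product $\theta_A$ has no zeros, so $1/\theta_A\in\mathcal M_{-n/2}$. The $2n$ linear forms in $T$ are coordinates on $U\oplus U$, so $T$ is a combination of sums over simplicial cones. These sums converge by the proof below, and hence $T/\theta_A$ is of cone type.

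\begin{prop}\label{cones}
If $U=\QQ\sqrt t$, $c_1>0$ and $\phi$ is odd, then $T/\theta_A$ is a mock theta function with symbol $\phi$. If $U$ is a plane, $(d_1,d_2)$ is positively oriented, $l=\QQ d_1$ and $l'=\QQ d_2$, then
\begin{equation}\label{wedgeform}
\frac{T}{\theta_A}+\phi(0)\left(\frac{2\angle(l,l')}{\pi}-1\right)
\end{equation}
is a mock theta function of depth two with symbol $[l]\phi-[l']\phi$.
\end{prop}

\begin{proof}
Write $w=a-b$ and $Q=|a|^2-|b|^2=|w|^2+2\langle w,b\rangle$. Let $\mathbb E$ denote the average over a Gaussian vector $\xi\in U\otimes\RR$ with density proportional to $e^{-4\pi v|\xi|^2}$. Define $\hat T$ by replacing the product of signs in $T$ with
\[
\mathcal K:=\mathbb E\prod_i\big(\sgn\langle c_i,b+\xi\rangle+\sgn\langle d_i,w\rangle\big).
\]

We first show that $\hat T$ is modular of weight $n$. Consider the linear forms $C_i(r)=\langle c_i,b\rangle-r\langle d_i,w\rangle$. For the form dual to $Q$, the Gram matrix of $C_1(r_1),\dots,C_n(r_n)$ is $-(\langle c_i,c_j\rangle+2r_i\delta_{ij})$. It is negative definite for all $r_i\geq0$. Under this condition the Main Theorem of \cite{FK} applies to the cube $[0,r]^n$: the alternating sum of the generalized error functions at its vertices is the kernel of a theta series of weight $n$, whose level does not depend on $r$. The error function at a vertex is the average of $\prod\sgn(C_i(r_i)+\xi_i)$, where $(\xi_i)$ is Gaussian with covariance $(\langle c_i,c_j\rangle+2r_i\delta_{ij})/8\pi v$. The kernel is therefore
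\[
\mathcal K_r=\mathbb E\prod_ik_r(\langle c_i,b+\xi\rangle,\langle d_i,w\rangle),\qquad
k_r(\beta,\delta):=\sgn\beta-E\left(\frac{\beta-r\delta}{\sqrt{2r}}\right),
\]
and $\mathcal K_r\to\mathcal K$ as $r\to\infty$.

If $\beta\delta<0$, then $|k_r|\leq e^{-2\pi v(|\beta|+r|\delta|)^2/r}\leq e^{8\pi v\beta\delta}$. So in all cases $|k_r|\leq2e^{4\pi v\beta\tilde\delta}$ for every $\tilde\delta$ between $0$ and $2\delta$. We apply this with $\tilde\delta_i=\langle d_i,\tilde w\rangle$, where $\tilde w=w-\epsilon\sum_i\sgn\langle c_i,b\rangle c_i$. The numbers $|\langle d_i,w\rangle|$ are bounded below, so a small fixed $\epsilon>0$ is admissible and gives $|\tilde w|^2\leq\frac32|w|^2$. Since $\mathbb E\,e^{4\pi v\langle\xi,\tilde w\rangle}=e^{\pi v|\tilde w|^2}$, we obtain
\begin{equation}\label{bound}
|\mathcal K_r\,q^Q|\leq2^n\exp\Big(-4\pi\epsilon v\sum_i|\langle c_i,b\rangle|-\frac{\pi v}2|w|^2\Big).
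\end{equation}
By dominated convergence $\hat T$ transforms with weight $n$. It is $O(1+v^{-2n})$ uniformly in $u$, so it has polynomial growth at every cusp.

Next we compute the symbol. For $n=1$ we have $\D\hat T=\theta_AS_{\phi'}$, where $\phi'$ is the odd part of $\phi$. For $n=2$ and $\{i,j\}=\{1,2\}$, use the orthonormal coordinates $y_i=\langle d_j,b\rangle/|d_j|$ and $x_i=\langle c_i,b\rangle/|c_i|$. On the wall $x_i=0$ we have $\sgn\langle c_j,b\rangle=\sgn y_i$, and differentiation gives
\[
\partial_v\mathcal K=\sum_{i}\big(E(y_i)+\sgn\langle d_j,w\rangle\big)\,\partial_vE(x_i).
\]
Split $A$ and the support of $\phi$ into cosets of a lattice that is rectangular in these coordinates. The factor in parentheses then produces series $\hat T$ for $n=1$, multiplied by unary theta series. Hence $\hat T/\theta_A$ satisfies \eqref{depth2}. The frame $(d_1,c_2)$ is positively oriented and $(d_2,c_1)$ is negatively oriented, so the symbol is $[l]\phi-[l']\phi$.

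Finally let $v\to\infty$ in each Fourier coefficient, as \eqref{bound} permits. The kernel tends to the product of signs in $T$, except when $n=2$ and $b=0$. There it has the extra term $\mathbb E\,\sgn\langle c_1,\xi\rangle\sgn\langle c_2,\xi\rangle=1-2\vartheta/\pi$, where $\vartheta=\pi-\angle(l,l')$ is the angle between $c_1$ and $c_2$. This gives \eqref{wedgeform}.
\end{proof}

\section{Depth Two Coefficients and Borcherds Products}

We now treat an arbitrary symbol $\sigma$ supported on one plane $U=\QQ\sqrt{t_1}\times\QQ\sqrt{t_2}$, with field $K$.

\subsection{A Vector-Valued Form}

Choose lattices $L_i=\ZZ\sqrt{N_i}\subset\QQ\sqrt{t_i}$, with $N_i\in\ZZ$ and duals $L_i'=L_i/2N_i$, such that $\sigma$ is a function on $L_1'/L_1\times L_2'/L_2$. The group algebra of this product carries the Weil representation for the form $-b^2-x^2$. Let $W$ be the subrepresentation that is odd in both variables, and let $\pr$ be the projection onto it. We regard $\sigma$ as an element of $W^*$.

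Let $\mathcal G$ be the set of weakly holomorphic $W^*$-valued forms of weight $1$ with rational coefficients, and let $\CT$ denote the constant term. We use two standard facts. Spaces of weakly holomorphic forms for Weil representations have bases with rational coefficients \cite{Mc}. By Serre duality \cite[Theorem 3.1]{B2}, a formal $W$-valued Laurent series $Y$, with the exponents allowed by $W$, then satisfies
\begin{equation}\label{serre}
Y\text{ is weakly holomorphic of weight }1\iff\CT\langle g,Y\rangle=0\text{ for all }g\in\mathcal G .
\end{equation}

Put $\theta=\sum_{a\in L_1'}q^{a^2}\ee_a$ and $S_i=\sum_{x\in L_i'}\partial_vE(x)q^{-x^2}\ee_x$. For $r\geq0$ put $a_r=a\cosh r-b\sinh r$ and $b_r=b\cosh r-a\sinh r$. By \cite{Zw} the series
\[
\hat Z_r:=\sum_{a,b\in L_1'}(E(b)-E(b_r))\,q^{a^2-b^2}\,\ee_a\otimes\ee_b
\]
transforms with weight $1$ under the Weil representation for $a^2-b^2$.

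\begin{lem}\label{limit}
The limit $\hat Z=\lim_{r\to\infty}\hat Z_r$ exists, is modular of weight $1$, and satisfies $\D\hat Z=\theta\otimes S_1$. For $v$ bounded below we have
\[
\hat Z_r-\hat Z=B(e^{-r}\sqrt v)+O\big(\exp(-\epsilon ve^{2r})\big)
\]
with $\epsilon>0$. Here $B$ is bounded, tends to $0$ at $0$, and takes values in the span of the $\ee_a\otimes\ee_a$.
\end{lem}
\begin{proof}
Let $a\neq b$ and $\zeta=a_r-b_r=e^r(a-b)$. We claim that
\[
|E(b_r)-\sgn(b-a)|\,|q^{a^2-b^2}|\leq2\exp\big(-\pi v(\zeta^2/2+|a^2-b^2|)\big).
\]
If $b_r\zeta\leq0$, the left side is at most $e^{-2\pi v(a_r^2+b_r^2)}$. If $b_r\zeta>0$, then $a^2-b^2=\zeta(\zeta+2b_r)\geq\zeta^2$. Both cases give the claim, and summing it gives the $O$-term.

For $a=b$ the summand is $(E(a)-\sgn a)+\sgn(a)\erfc(2\sqrt{\pi v}\,e^{-r}|a|)$. Sum the second term over a coset $\sqrt{N_1}(\ZZ+\mu)$. For $\mu=0$ the result is zero. For $0<\mu<1$ it is an alternating sum bounded by $1$, and as a Riemann sum it tends to $1-2\mu$ when $e^{-r}\sqrt v\to0$. This gives $B$. In the limit only the terms $E(b)$ depend on $v$, so $\D\hat Z=\theta\otimes S_1$.
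\end{proof}

There is a weakly holomorphic form $\theta^\vee$ of weight $-1/2$, of type dual to $\theta$, with $\langle\theta^\vee,\theta\rangle=1$. Indeed, the component $\theta_0$ has no zeros, and we can average $\ee_0^*/\theta_0$ over the modular group. By \cite{Mc} we may take $\theta^\vee$ with rational coefficients. Contracting the first factor of $\hat Z$ gives $\hat F:=\langle\theta^\vee,\hat Z\rangle$, which is modular of weight $1/2$ with $\D\hat F=S_1$.

There is also a $W$-valued $\hat H$, modular of weight $1$, with
\[
\D\hat H=\pr(\hat F\otimes S_2).
\]
The argument is that of \cite[Theorem 3.7]{BF}. The Eichler integrals of section 2.2 solve the equation near the cusp. After cutting this solution off, we are left with a $\bar\partial$-equation whose right side has compact support on the modular curve. It is solvable once a pole of large order is allowed at the cusp.

Let $H$ be the holomorphic part of $\hat H$. Then $h_\sigma:=\langle\sigma,H\rangle$ is a mock theta function of depth two with symbol $\sigma$. By linearity, every symbol occurs.

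For $g\in\mathcal G$ put $G=\theta^\vee\otimes g$. The differential $\langle g,\hat H\rangle d\tau$ is invariant, so Stokes' theorem gives
\begin{equation}\label{stokes}
\CT\langle g,H\rangle=\int^{\rm reg}\langle G,\hat Z\otimes S_2\rangle\,du\,dv .
\end{equation}
Here $\int^{\rm reg}$ is the limit of the integrals over the truncated standard fundamental domains.

\subsection{The Argument of a Borcherds Product}

The form $G$ has weight $1/2$ and is dual to the Weil representation of
\[
L=L_1\oplus L_1\oplus L_2,\qquad Q(a,b,x)=a^2-b^2-x^2 .
\]
For $\lambda\in L'$ let $c(\lambda)$ be the coefficient of $q^{-Q(\lambda)}$ in the component $G_\lambda$. Since $G$ is odd in $x$, we have $c(a,b,0)=0$.

The space $L\otimes\QQ$ is isotropic. We may therefore identify it with the rational $2\times2$ matrices of trace zero, so that $Q$ is a positive rational multiple of the determinant. The positive lines then correspond to the points of the upper half-plane, with $\lambda$ corresponding to its fixed point $z_\lambda$. Fix a sufficiently divisible integer $M$. We require that the principal congruence subgroup of level $M$ in ${\rm GL}_2(\hat\ZZ)$ preserves $L\otimes\hat\ZZ$ and acts trivially on $L'/L$. We also require that, at primes not dividing $M$, the lattice $L$ is unimodular and consists of the integral matrices of trace zero.

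Let $a_z(\lambda)$ be the coordinate of $\lambda$ along the positive line $z$, and put
\[
\Phi(z):=\int^{\rm reg}\sum_{\lambda\in L'}G_\lambda(\tau)\,q^{Q(\lambda)}e^{-4\pi v(a_z(\lambda)^2-Q(\lambda))}\,\frac{du\,dv}{v}.
\]
Since $c(0)=0$, Borcherds' theorem (\cite[Theorem 13.3]{B1}, \cite[Theorem A]{HM}) takes the following form. After replacing $g$ by a positive integer multiple, we have $\Phi=-2\log|\Psi|$ for a rational function $\Psi$ on the modular curve $X(M)$. The divisor of $\Psi$ on the upper half-plane is $\sum_{Q(\lambda)>0}c(\lambda)[z_\lambda]$.

Consider the geodesic ray $z_r=\RR(\cosh r,\sinh r,0)$, $r\geq0$. It starts at a point $z_0$ with CM by $K$ and ends at a cusp. It avoids the divisor because $c(a,b,0)=0$. The reflection $x\mapsto-x$ fixes the ray and changes the sign of $\Phi$, so $|\Psi|=1$ on the ray. We normalize $\Psi$ to have the value $1$ at the cusp. Its divisor is algebraic, so $\Psi$ is now defined over $\Qb$, and
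\[
\alpha_g:=\Psi(z_0)
\]
is an algebraic number of absolute value one.

\begin{prop}\label{argument}
For a suitable choice of the identification with matrices, and for the logarithm obtained by continuation from the cusp along the ray,
\[
\CT\langle g,H\rangle=4\,\frac{\log\alpha_g}{2\pi i}.
\]
\end{prop}
\begin{proof}
Let $s$ be the signed distance from the geodesic, so that $a_z=a_r\cosh s-x\sinh s$. At $s=0$ we have
\[
\partial_s\Phi=8\pi\int^{\rm reg}\sum_\lambda G_\lambda\,q^{Q(\lambda)}\,a_r\,x\,e^{-4\pi v(b_r^2+x^2)}\,du\,dv .
\]
Now $\partial_rE(b_r)=-4\sqrt v\,a_re^{-4\pi vb_r^2}$ and $\partial_vE(x)=2v^{-1/2}xe^{-4\pi vx^2}$. Hence
\begin{equation}\label{segment}
\int_0^{r}\partial_s\Phi\,dr=\pi\int^{\rm reg}\langle G,\hat Z_r\otimes S_2\rangle\,du\,dv .
\end{equation}
These operations are justified because, after integration over $u$, only terms with $x\neq0$ remain. They decay exponentially in $v$, uniformly near a compact segment of the ray.

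Let $r\to\infty$ and apply Lemma \ref{limit}. For large $r$ its error term overcomes the exponential growth of $G$. The term $B$ is bounded and independent of $u$, and $\int_0^1\langle G,\ee_a\otimes\ee_a\otimes S_2\rangle du$ decays exponentially in $v$. By dominated convergence and \eqref{stokes}, the right side of \eqref{segment} tends to $\pi\CT\langle g,H\rangle$.

By the Cauchy--Riemann equations, $\partial_s\log|\Psi|=\pm\partial_r\arg\Psi$ along the ray. So the left side tends to $\pm2\arg\alpha_g$. The sign depends only on the orientation. We make it positive by conjugating the identification, if necessary, with a matrix of determinant $-1$.
\end{proof}

\subsection{Prime Factors}

Let $p\nmid M$ be a prime and $j:\Qb\to\Qb_p$ an embedding, with valuation $\ord_j$ normalized by $\ord_jp=1$. Let $\mathcal E$ be the elliptic curve at $z_0$ and $\mathcal E_j$ its reduction. The action on Tate modules embeds $\End(\mathcal E_j)\otimes\QQ$ in the $2\times2$ matrices over the finite adeles away from $p$. We denote this embedding by $\iota_j$, and pull back $Q$ to the endomorphisms of trace zero.

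Suppose that $p$ is inert in $K$. Then $\mathcal E_j$ is supersingular, and the $K$-antilinear quasi-endomorphisms form a positive definite binary space $U_j$. At every prime other than $p$, the map $\iota_j$ identifies $(U_j,Q)$ with $(U,-|\cdot|^2)$. Define
\[
\Theta_j:=\sum_{y}\frac{\ord_pQ(y)+1}{2}\,q^{Q(y)}\,\ee_{\iota_jy},\qquad \Theta_j(\sigma):=\langle\sigma,\Theta_j\rangle .
\]
The sum is over the nonzero $p$-integral $y\in U_j$ for which $\iota_jy$ lies in the completion of $L_1'\oplus L_2'$. Since $\ord_pQ(y)$ is odd, all exponents of $\Theta_j$ are positive multiples of $p/4N_1N_2$. If $p$ splits in $K$ we put $\Theta_j=0$.

\begin{prop}\label{valuation}
We have $\ord_j\alpha_g=\CT\langle g,\Theta_j\rangle$.
\end{prop}
\begin{proof}
The curve $X(M)$ has good reduction at $p$. Distinct cusps remain distinct, and CM points do not reduce to cusps. Since $\Psi$ takes the value $1$ at a cusp, its divisor on the integral model has no vertical component.

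The completion of $X(M)$ at the reduction of $z_0$ is the deformation space of $\mathcal E_j$. For nonzero $\lambda\in\End(\mathcal E_j)\otimes\ZZ_{(p)}$ of trace zero, define $c(\lambda)$ using $Q(\lambda)$ and the class of $\iota_j\lambda$ in $L'/L$. If $\iota_j\lambda$ is not in the completion of $L'$, put $c(\lambda)=0$. The zeros and poles of $\Psi$ in the residue disc are the points to which these $\lambda$ lift, with multiplicities $c(\lambda)$. If $\lambda\in K$ then $c(\lambda)=0$. This settles the split case, in which all $\lambda$ lie in $K$.

Let $p$ be inert. The locus to which $\lambda$ lifts is a horizontal divisor, a sum of quasi-canonical divisors (\cite{Gr}, \cite[Chapter 7]{KRY}). If $f_\lambda$ is its equation, then $\Psi$ is a unit times $\prod f_\lambda^{c(\lambda)}$. Write $\lambda=a+y$ with $a\in K$ and $0\neq y\in U_j$. By Gross' theorem \cite{Gr}, the endomorphism ring of the formal group of $\mathcal E$ modulo $p^k$ is $\mathcal O_K\otimes\ZZ_p+p^{k-1}\End(\mathcal E_j)\otimes\ZZ_p$. So $\ord_jf_\lambda(z_0)=(\ord_pQ(y)+1)/2$, and
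\[
\ord_j\alpha_g=\sum_y\frac{\ord_pQ(y)+1}{2}\sum_{a\in L_1'}c(a+y).
\]
The inner sum is the coefficient of $q^{-Q(y)}$ in the component $\iota_jy$ of $\langle\theta^\vee,\theta\rangle g=g$.
\end{proof}

Baker's theorem \cite[Theorem 2.1]{Ba} says that logarithms of algebraic numbers that are linearly independent over $\QQ$ are linearly independent over $\Qb$. So for each $j$ there is a $\Qb$-linear map $\beta_j:\CC\to\Qb$ with
\[
\beta_j\left(\frac{\log\alpha}{2\pi i}\right)=\ord_j\alpha
\]
for all $\alpha\in\Qb^\times$ and all branches of the logarithm. We apply such maps to $q$-series coefficient by coefficient.

\begin{thm}\label{coeff}
Let $\sigma$ and $h_\sigma$ be as above.
\begin{enumerate}
\item[(a)] After subtraction of an element of $\mathcal M_1$, all coefficients of $h_\sigma$ are $\Qb$-linear combinations of the numbers $\arg(\alpha_g)/\pi$.
\item[(b)] As $j$ runs over the embeddings at all primes $p\nmid M$, the series $\beta_j(h_\sigma)-4\Theta_j(\sigma)$ lie in a fixed finite-dimensional subspace of $\mathcal M_1$.
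\item[(c)] If $\varsigma$ denotes complex conjugation, then $\Theta_{j\varsigma}(\sigma)=-\Theta_j(\sigma)$ for all large $p$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Pi$ be a $\Qb$-linear projection of $\CC$ onto the span of the numbers in (a). By Proposition \ref{argument}, the series $H-\Pi(H)$ pairs to zero with $\mathcal G$. So (a) follows from \eqref{serre}.

In the same way, Propositions \ref{argument} and \ref{valuation} show that $\beta_j(H)-4\pr\Theta_j$ is weakly holomorphic of weight $1$. The order of its pole is at most that of $H$, which proves (b).

Since $\alpha_g\bar\alpha_g=1$, the series $\pr(\Theta_j+\Theta_{j\varsigma})$ also pairs to zero with $\mathcal G$. It is thus a $W$-valued form of weight $1$ that vanishes to order at least $p/4N_1N_2$. For large $p$ it must be zero.
\end{proof}

\section{Modules in Depth Two}

We first show that the series $\Theta_j$ detect the invariant \eqref{Lambda}, with no cancellation between different planes.

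\begin{lem}\label{separate}
Let $\sigma_1,\dots,\sigma_d$ be symbols supported on pairwise non-isometric planes $U_i$, with invariants $\Lambda_i$. If $\sum_i\Theta_j(\sigma_i)=0$ for all embeddings $j$ at all large primes, then every $\Lambda_i$ vanishes.
\end{lem}

\begin{proof}
Let $K_i$ be the field of $U_i$ and $\varepsilon_i$ its quadratic character. Take one $M$ for all $i$, so large that $\sigma_i$ is invariant under the adelic units of $K_i$ that are congruent to $1$ modulo $M$.

\emph{Step 1: the coefficients of $\Theta_j$.} Fix a large prime $p$ and a rational number $n>0$ with $\ord_pn=1$. Let $I$ be the set of $i$ for which $U_i$ represents $-n$ over $\QQ_\ell$ for all primes $\ell\neq p$. For $i\in I$ the plane $U_i$ does not represent $-n$ over $\RR$, so Hilbert reciprocity shows that $p$ is inert in $K_i$. Reciprocity and the Hasse principle also show that $n=Q(y_i)$ for some $y_i\in U_{i,j}$. The solutions form one orbit of $\SO(U_i)$. The coefficient of $q^n$ in $\Theta_j(\sigma_i)$ is therefore $\Lambda_i(x_i)$, where $x_i$ equals $\iota_jy_i$ away from $p$ and has unit norm at $p$. For $i\notin I$ the coefficient is zero.

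The fields $K_i$ with $i\in I$ are distinct. Otherwise two of the planes would be isometric at every place other than $p$, and hence isometric over $\QQ$.

Every value of every $\Lambda_i$ occurs on one of the orbits $\mathbb T_ix_i$. Indeed, let $x$ be invertible, and write $|x|^2=n_0e$ with $n_0\in\QQ_{>0}$ and $e\in\hat\ZZ^\times$. Choose a large prime $p$ that is close to $-e$ at the primes dividing $M$. Multiplying $x$ by a unit congruent to $1$ modulo $M$, which does not change $\Lambda_i(x)$, we arrange that $|x|^2=-pn_0$ away from $p$. For $n=pn_0$ we then have $i\in I$, and $x\in\mathbb T_ix_i$ up to a unit at $p$. So it suffices to show, for fixed $p$ and $n$, that $\Lambda_i$ vanishes on $\mathbb T_ix_i$ for all $i\in I$.

\emph{Step 2: varying the embedding.} For $s\in\Gal(\Qb/\QQ)$ let $F_i(s)$ be the coefficient of $q^n$ in $\Theta_{js}(\sigma_i)$. Then $\sum_{i\in I}F_i=0$, and $F_i(s\varsigma)=-F_i(s)$ by Theorem \ref{coeff}(c).

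Let $s$ fix $K_i$. By the main theorem of complex multiplication there is a $K_i$-linear isogeny from the CM curve to its conjugate under $s$. Through this isogeny $s$ acts on the Tate module as an idele $t$, which corresponds to $s$ under the reciprocity map. Conjugation by $t^{-1}$ multiplies antilinear maps by $\bar t/t$. Thus
\[
F_i(s)=\Lambda_i(\rho_i(s)x_i),\qquad \rho_i(s):=\bar t/t\in\mathbb T_i/\SO(U_i).
\]
The homomorphism $\rho_i$ is surjective by Hilbert's Theorem 90, and $\rho_i(\varsigma s\varsigma)=\rho_i(s)^{-1}$.

Expand $\Lambda_i(tx)=\sum_\chi\chi(t)\Lambda_i^\chi(x)$ as a finite sum over characters of $\mathbb T_i/\SO(U_i)$. Then $F_i=\sum_\chi\Lambda_i^\chi(x_i)F_{i,\chi}$, where $F_{i,\chi}$ extends $\chi\circ\rho_i$ by the rule $F_{i,\chi}(s\varsigma)=-F_{i,\chi}(s)$. If $\chi^2\neq1$, then $F_{i,\chi}$ is a matrix coefficient of an irreducible dihedral representation. Its determinant is $\varepsilon_i$, so the representation determines $i$. If $\chi^2=1$, then $F_{i,\chi}$ is an odd quadratic character. Linear independence now gives $\Lambda_i^\chi(x_i)=0$ whenever $\chi^2\neq1$. For each odd quadratic character $\varepsilon$ it gives
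\begin{equation}\label{quadratic}
\sum_{F_{i,\chi}=\varepsilon}\Lambda_i^\chi(x_i)=0,
\end{equation}
where each $i$ occurs at most once.

\emph{Step 3: varying the exponent.} Let $\ell$ be a large prime with $\varepsilon(\ell)=1$, and choose $k>0$ with $\ell^k\equiv1\bmod M$. Replacing $n$ by $n\ell^{2k}$ preserves $I$ and replaces $x_i$ by $\ell^kx_i$. Up to a constant,
\[
\Lambda_i^\chi(x)=\int_{\mathbb T_i}\chi(t)^{-1}\sigma_i(tx)\,dt ,
\]
and only the local factor at $\ell$ can change. If $\ell$ is inert in $K_i$, this factor is unchanged. If $\ell$ splits, the local torus is $\QQ_\ell^\times$, and $\chi$ is trivial on it because $\varepsilon(\ell)=1$. The factor is then multiplied by $2k+1$. So \eqref{quadratic} for the new exponent reads
\[
\sum_{F_{i,\chi}=\varepsilon}\big(1+k+k\,\varepsilon_i(\ell)\big)\Lambda_i^\chi(x_i)=0 .
\]
Hence $\sum\varepsilon_i(\ell)\Lambda_i^\chi(x_i)=0$ for all these $\ell$. The characters $\varepsilon_i$ remain distinct on the kernel of $\varepsilon$, because their pairwise products are even and nontrivial. By Dirichlet's theorem each $\Lambda_i^\chi(x_i)$ vanishes.
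\end{proof}

We can now state the classification.

\begin{thm}\label{main}
Let $h$ be a mock theta function of depth two with symbol $\sigma$. The following are equivalent.
\begin{enumerate}
\item[(i)] The coefficients of $h$ span a finite-dimensional vector space over $\Qb$.
\item[(ii)] $\Lambda_U=0$ for every plane $U$.
\item[(iii)] $\sigma$ is a sum of wedge symbols.
\item[(iv)] $h$ is of cone type.
\end{enumerate}
When these hold, only modular forms and cones of signature $(1,1)$ and $(2,2)$ are needed in (iv).
\end{thm}
\begin{proof}
Lemma \ref{wedge} shows that (ii) implies (iii). If (iii) holds, then $h$ differs from a sum of functions \eqref{wedgeform} by an element of $\mathcal L$. This gives (iv) and the last assertion. We saw in section 2.1 that (iv) implies (i).

Assume (i). By \eqref{reduce}, $\sigma$ is a sum of wedge symbols and of symbols $\sigma_i$ on pairwise non-isometric planes. Then $h-\sum h_{\sigma_i}$ is of cone type, so $\sum h_{\sigma_i}$ has finite rank. It is thus a complex linear combination of finitely many series with algebraic coefficients, and all its images under the maps $\beta_j$ lie in the span of these series. By Theorem \ref{coeff}(b), the series $\sum_i\Theta_j(\sigma_i)$ lie in a finite-dimensional space independent of $j$.

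The nonzero elements of such a space have bounded order of vanishing. But $\sum_i\Theta_j(\sigma_i)$ vanishes to order at least a fixed multiple of $p$. It is therefore zero for all large $p$, and Lemma \ref{separate} gives (ii).
\end{proof}

\begin{rmk}
The theorem extends to mixed forms $\sum_km_kh_k$, where the $m_k$ are linearly independent modular forms with algebraic coefficients: such a form has finite rank only if each $h_k$ does. Indeed, the same proof gives $\sum_km_k\Theta_j^{(k)}=0$ for large $p$, where $\Theta_j^{(k)}$ is the sum of theta series attached to $h_k$. These are series in $q^{p/N}$ with $N$ fixed. If they were not all zero, their lowest terms would give a nontrivial combination of the $m_k$ vanishing to an order that grows with $p$.
\end{rmk}

Condition (i) allows finitely many transcendental constants. A trace function on a single module must have algebraic coefficients, and this is decided by the angles in \eqref{wedgeform}.

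\begin{thm}\label{dehn}
A symbol $\sigma$ belongs to a mock theta function of depth two with algebraic coefficients if and only if
\[
\sigma=\sum_k\big([l_k]\phi_k-[l_k']\phi_k\big)\qquad\text{with}\qquad
\delta:=\sum_k\phi_k(0)\,\frac{\angle(l_k,l_k')}{\pi}\in\Qb .
\]
In that case $\delta$ is algebraic for every expression of $\sigma$ as a sum of wedge symbols. If $\sigma$ is also rational-valued, then a positive integer multiple of $\sigma$ is the symbol of a function of cone type with integer coefficients.
\end{thm}
\begin{proof}
By Theorem \ref{main} we may assume that $\sigma$ is a sum of wedge symbols. Fix any such expression. By Proposition \ref{cones}, the functions with symbol $\sigma$ are $h_0+2\delta+h'$, where $h_0$ is a fixed series with algebraic coefficients and $h'$ runs over $\mathcal L$. This proves sufficiency.

Suppose that $\delta\notin\Qb$ and that one of these functions has algebraic coefficients. Apply a $\Qb$-linear map $\CC\to\Qb$ that kills $1$ but not $\delta$. It preserves $\mathcal L$, so we find $1\in\mathcal L$. Thus $1+\sum m_iR_{\psi_i}$ is modular of weight $1$ for some $m_i\in\mathcal M_{1/2}$. For a matrix $\gamma$ in a small congruence subgroup, with lower row $(c,d)$ and $c\neq0$, we get
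\[
(c\tau+d)^{-1}-1=\sum_im_i(\tau)r_i(\tau),\qquad r_i:=R_{\psi_i}-R_{\psi_i}|_{1/2}\gamma .
\]
Each $r_i$ is the integral of a unary cusp form against $(w+\tau)^{-1/2}dw$ from $d/c$ to $i\infty$. It is therefore holomorphic near any rational point $x_0\neq-d/c$. Near such a point, $m_i$ is $(\tau-x_0)^{-1/2}$ times a Laurent series in the local parameter at the cusp $x_0$.

Let $\tau\to x_0$ vertically. The combination of the $r_i$ that multiplies the most negative power of the local parameter vanishes to infinite order, and so vanishes identically. The same then holds for the other negative powers. The right side therefore has an asymptotic expansion in odd powers of $(\tau-x_0)^{1/2}$. The left side has a nonzero Taylor expansion, which is a contradiction.

Finally let $\sigma$ be rational-valued. Applying a $\QQ$-linear projection $\Qb\to\QQ$, we may take the $\phi_k$ rational-valued. Each $e^{2i\angle(l_k,l_k')}$ is algebraic, so Baker's theorem shows that an algebraic $\delta$ is rational. The series $T$ and $1/\theta_A$ have bounded denominators, the latter by the triple product. Clearing denominators proves the last claim.
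\end{proof}

By the triple product, $1/\theta_A$ is, up to a monomial, a product of the Heisenberg and Weyl characters used in \cite[section 5.1]{CS}. So the integral forms of Theorem \ref{dehn} are assembled from the same kinds of modules as the umbral moonshine modules of \cite{CS}.

\begin{cor}
Let $\phi(0)\neq0$. The wedge symbol $[l]\phi-[l']\phi$ belongs to a function with algebraic coefficients if and only if $\angle(l,l')$ is a multiple of $\pi/4$ or $\pi/6$, that is, an angle between two roots of a crystallographic root system.
\end{cor}
\begin{proof}
By Baker's theorem, $\angle(l,l')/\pi$ is algebraic exactly when $e^{2i\angle(l,l')}$ is a root of unity. This number lies in an imaginary quadratic field, so its order then divides $4$ or $6$.
\end{proof}

The shadows of umbral moonshine at Coxeter number $m$ are spanned by the theta series of the functions $\varphi_r\in\mathcal U$, $0<r<m$. Here $\varphi_r(k/\sqrt{4m})=\pm1$ for integers $k\equiv\pm r\bmod 2m$, and $\varphi_r$ vanishes elsewhere.

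\begin{cor}\label{umbral}
Suppose that no prime factor of $m$ is congruent to $1$ modulo $4$, and let $h$ have symbol $\sum a_{rr'}\varphi_r\otimes\varphi_{r'}$. Then $h$ has finite rank if and only if the matrix $(a_{rr'})$ is symmetric. In that case $h\in\frac12\sum a_{rr'}f_rf_{r'}+\mathcal L$, where $f_r$ is a mock theta function with symbol $\varphi_r$.
\end{cor}
\begin{proof}
The product $f_rf_{r'}$ has symbol $\varphi_r\otimes\varphi_{r'}+\varphi_{r'}\otimes\varphi_r$, which settles the symmetric case. For the converse, identify the plane with $(4m)^{-1/2}\QQ(i)$. Let $\sqrt{4m}\,x$ equal $r+ir'$ at the primes dividing $2m$, and $1$ at all other primes. A rotation $\gamma$ contributes to $\Lambda_U(x)$ only if it is integral at every split prime, and this forces $\gamma\in\{\pm1,\pm i\}$. Hence $\Lambda_U(x)=2(a_{rr'}-a_{r'r})$, and Theorem \ref{main} applies.
\end{proof}

\begin{rmk}
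The first example without a module has $m=3$ and $\sigma=\varphi_1\otimes\varphi_2-\varphi_2\otimes\varphi_1$. Take $f_r=-H^{(3)}_r/6$, where $H^{(3)}$ is the umbral form of lambency $3$, and normalize $h$ to be $O(q^{7/12})$. A numerical evaluation, which is not used in any proof, gives the leading coefficient as approximately $1.635$. This matches $\frac{16}{\pi}\arg(2+\sqrt{-3})-2$. The number $2+\sqrt{-3}$ has norm $7$, and the factor $16$ is the one predicted by Theorem \ref{coeff}(b).
\end{rmk}

\section{Conclusion and Outlook}

We have determined which mock theta functions of depth two come from cone vertex algebras, and we have shown that the others do not come from any graded module. For a counting problem with a depth two anomaly of this kind, Theorem \ref{dehn} is a constraint that the anomaly must satisfy. Several questions remain open.

\begin{itemize}
\item Our theorems stop at depth two. In higher depth the angles in \eqref{wedgeform} become volumes of spherical simplices, and we expect polylogarithms among the coefficients. An analogue of Theorem \ref{main} would then need a substitute for Baker's theorem.
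\item We have treated shadows of weight $3/2$, which are those of Ramanujan's functions and of umbral moonshine. Shadows of weight $1/2$, which occur for sheaves on $\mathbb P^2$, are not covered.
\item We have not constructed new umbral moonshine modules. It would be interesting to know whether the integral forms of Theorem \ref{dehn} include distinguished ones that carry actions of finite groups. Corollary \ref{umbral} shows that, at most umbral Coxeter numbers, two shadows of that same index give nothing beyond products.
\end{itemize}

\appendix
\section{Functions with Vanishing Rotation Sums}

\begin{lem}\label{coinv}
Let $U$ be a plane and $\phi\in\mathcal S(U)$. If $\sum_{\gamma\in\SO(U)}\phi(\gamma x)=0$ for all invertible $x$, then $\phi$ is a finite sum of functions $\phi'\circ\gamma-\phi'$ with $\phi'\in\mathcal S(U)$ and $\gamma\in\SO(U)$.
\end{lem}
\begin{proof}
The $\SO(U)$-coinvariants of $\mathcal S(U)$ form a smooth representation of the compact abelian group $\mathbb T/\SO(U)$. It therefore suffices to show that $\phi$ vanishes in the $\chi$-coinvariants under $\mathbb T$, for each character $\chi$ of this quotient. The hypothesis gives $\int_{\mathbb T}\chi(t)^{-1}\phi(tx)dt=0$ for all invertible $x$.

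At almost all primes, $\chi$ is unramified and the local factor of $\phi$ is the characteristic function of a unimodular lattice. The local integral at a generator of this lattice is nonzero. A finite tensor product of injective maps is injective, so we are reduced to a local claim. Let $\phi$ be locally constant of compact support on $U\otimes\QQ_\ell$, and suppose that its integrals against $\chi^{-1}$ vanish at all vectors of nonzero norm. We claim that $\phi$ vanishes in the local $\chi$-coinvariants.

If $\ell$ does not split, the local torus is compact. The integral is then the projection of $\phi$ onto its $\chi$-component, and the claim is clear.

If $\ell$ splits, the torus $\QQ_\ell^\times$ acts on $\QQ_\ell^2$ by $(x,y)\mapsto(tx,y/t)$. After averaging we may assume that $\phi$ transforms by $\chi$ under $\ZZ_\ell^\times$. Put $(J\phi)(x,y)=\chi(\ell)^{-1}\phi(\ell x,y/\ell)$. The hypothesis says that $\sum_{e\in\ZZ}J^e\phi=0$ where $xy\neq0$. Hence the formulas
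\[
\phi'=\sum_{e\geq0}J^e\phi\quad(y\neq0),\qquad \phi'=-\sum_{e<0}J^e\phi\quad(x\neq0)
\]
define one locally constant function of bounded support on $\QQ_\ell^2\setminus\{0\}$. The first formula is independent of $x$ when $x$ is small, and the second is independent of $y$ when $y$ is small. So $\phi'$ is constant near the origin and extends across it. Since $\phi=\phi'-J\phi'$, the claim follows.
\end{proof}

\end{document}
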